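# Termination of unification rules: a control-independent approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rule-based unification terminates whatever the order in which the rules are applied. The rules handle free symbols and associative-commutative (AC) symbols, and more generally symbols from a simple disjoint union of finitary theories. Variable replacement may be performed at any time or never, and equations are merged without comparing their sizes. The control only has to test for cycles from time to time: along any infinite derivation, all problems but finitely many contain an explicit cycle. The generic result is then applied to syntactic and to AC unification, where it answers Problems 39 and 40 of the RTA list of open problems.

## 1. Presenting the problem

Unification is a basic operation of automated deduction and rule-based programming, where it often has to be performed modulo associativity and commutativity. Unification algorithms are commonly described by rules transforming systems of equations [Martelli and Montanari 1982; Jouannaud and Kirchner 1991]. Correctness can then be checked rule by rule, independently of the control. Termination, on the other hand, is usually proved for one particular control.

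This is especially visible for AC unification with free symbols. Termination of the algorithm of Stickel [1981] was established by Fages [1987], for a control where a variable is replaced by its value as soon as that value is known. Fages' measure was later adapted to certify a variant of the algorithm [Ayala-Rincón et al. 2022]. Boudet, Contejean and Devie [1990] treated the opposite control, where whole subsystems are solved at once and replacement is postponed to the end. Problem 40 of the RTA list [Dershowitz et al. 1991] asks whether the same or a similar set of rules terminates with more flexible control.

A related question concerns the rule that stands in for replacement when the latter is postponed:

$$x\doteq s,\ x\doteq t\quad\vdash\quad x\doteq s,\ s\doteq t .$$

In [Jouannaud and Kirchner 1991], this **Merge** rule requires that the non-variable term $s$ be no larger than $t$. Problem 39 of the list, posed by Jouannaud, asks whether it suffices to require instead that the cycle test **Check\*** does not apply. The list records a solution by Comon for a stronger test, involving congruence closure, and leaves the original question open. To our knowledge, neither problem has been settled since.

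In this paper, both questions are answered by one theorem. For Problem 39 the answer is positive. For Problem 40 it depends on one detail of the AC step. If Stickel's step is used unchanged, delaying replacement by a single step can already cause a loop. If the step that solves an equation between sums also reads the variables already defined as sums, then every control that keeps testing for cycles terminates.

To see the difficulty, consider the system

$$x\doteq f(y),\qquad x\doteq f(g(z)),\qquad h(y)\doteq h(g(x)).$$

Decomposing the last equation reveals a cycle between $x$ and $y$. But suppose that we first merge at $x$ and keep the larger term. Then $x\doteq f(y)$ disappears, and the same decomposition reveals nothing. A control can therefore hide cycles, and we must show that it cannot do so forever.

The idea is to look at the terms that an infinite derivation decomposes infinitely often. Each needs an unending supply of copies. The copies come either from a larger term that is also decomposed infinitely often, or from an equation $x\doteq s$. In the second case, occurrences of $x$ need an unending supply, again from a term decomposed infinitely often. Every such term thus lies below another one, and if they are finitely many, there is a cycle. Most of the work consists in maintaining this argument when AC steps keep creating variables and terms.

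Section 2 fixes the notation and Section 3 gives the rules. Section 4 introduces the notions used to follow terms along a derivation, and Section 5 states the generic theorem. Sections 6 and 7 treat the syntactic and AC cases. The longer proofs are in the Appendix.

## 2. The background

The signature is a disjoint union $\mathcal F_0\cup\mathcal F_1\cup\dots\cup\mathcal F_m$, with $m\ge0$. Symbols of $\mathcal F_0$ are *free*. For $i\ge1$, $E_i$ is a set of axioms whose two sides are non-variable terms over $\mathcal F_i$. An *$i$-term* is a term whose top symbol is in $\mathcal F_i$, with $i\ge 1$. Substitutions are written in postfix notation.

We assume that $E=E_1\cup\dots\cup E_m$ is *simple*: no term is $E$-equal to one of its proper subterms. In the main example, each $\mathcal F_i$ with $i\ge1$ consists of one AC symbol. Simplicity then holds because AC-equal terms have the same size.

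A set $\Theta$ of $E_i$-unifiers of a system $Q$ over $\mathcal F_i$ is *complete* if every $E_i$-unifier of $Q$ over $\mathcal F_i$ is, on the variables of $Q$ and modulo $E_i$, an instance of a member of $\Theta$. We assume that finite complete sets can be computed, as is the case for AC [Stickel 1981]. Their members are taken to map every variable of $Q$ to a term in fresh variables.

A *problem* is a finite multiset $P$ of unoriented equations $s\doteq t$. An equation is *proper* if neither side is a variable. It is a *definition of $x$* if it has the form $x\doteq s$ with $s$ not a variable. A variable may have several definitions.

A *cycle* is a sequence of definitions $x_1\doteq s_1,\dots,x_n\doteq s_n$, with $n\ge1$, such that $x_{j+1}$ occurs in $s_j$ for $j<n$, and $x_1$ occurs in $s_n$. A problem is in *dag-solved form* if it has no cycle and consists of definitions of distinct variables.

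In a derivation, the variables of the initial problem are the *input variables*. All variables are totally ordered by age: input variables are the oldest, and the others follow in their order of creation.

## 3. The unification process

### 3.1 Opening and solving a subsystem

Equations between $i$-terms are solved by extracting a system over $\mathcal F_i$.

**Definition 3.1 (opening).** Let $P$ be a problem and $i\ge1$. A term $t$ is *opened* as follows.

1. If $t=f(t_1,\dots,t_n)$ with $f\in\mathcal F_i$, keep $f$ and open each $t_j$.
2. If $t$ is a variable defined in $P$ by an $i$-term, choose any such definition $t\doteq s$ and open $s$ in place of $t$. This definition is said to be *unfolded*.
3. If $t$ is any other variable, keep it. It is called a *leaf*.
4. Otherwise $t$ is an *alien*, and is replaced by a fresh variable $v_t$. Aliens equal modulo $E$ may share this variable, in which case one of them represents the others.

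Opening does not modify the definitions of $P$. It terminates whenever $P$ has no cycle.

Let $Q\subseteq P$ be a nonempty multiset of equations whose sides are all $i$-terms, and let $Q'$ be obtained by opening these sides. Consider a substitution $\theta$ mapping the variables of $Q'$ to terms over $\mathcal F_i$ in fresh variables. It is *admissible* if it maps each $v_t$, and each leaf that has a definition in $P$, to a variable.

We adopt a naming convention: a fresh variable that is the image of one or more leaves is renamed to the oldest of them. The range of $\theta$ then contains only fresh variables and leaves fixed by $\theta$.

**Definition 3.2 (mutation).** Let $\theta$ be admissible, and let $\rho$ be its restriction to the leaves that it maps to variables. The *mutation* of $P$ by $Q'$ and $\theta$ is

$$(P\setminus Q)\rho\ \cup\ \{x\doteq x\theta \mid x \text{ a leaf},\ x\theta \text{ not a variable}\}\ \cup\ \{v_t\theta\doteq t\rho \mid v_t \text{ in } Q'\}.$$

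A mutation may thus identify variables, but it never substitutes a non-variable term in the rest of the problem.

### 3.2 The inference rules

The rules are given in Table I, where unions are multiset unions and $\bot$ denotes failure.

*Table I. Inference rules for unification*

| Rule | Transformation | Condition |
|---|---|---|
| **Delete** | $P\cup\{s\doteq t\}\vdash P$ | $s=_Et$, or $s\doteq t$ also occurs in $P$ |
| **Decompose** | $P\cup\{f(s_1,\dots,s_n)\doteq f(t_1,\dots,t_n)\}\vdash P\cup\{s_j\doteq t_j\}_{j\le n}$ | $f$ is free |
| **Conflict** | $P\cup\{f(\dots)\doteq g(\dots)\}\vdash\bot$ | $f\ne g$, and no $\mathcal F_i$ with $i\ge1$ contains both |
| **Check\*** | $P\vdash\bot$ | $P$ has a cycle |
| **Coalesce** | $P\cup\{x\doteq y\}\vdash P\{x\mapsto y\}$ | $x,y$ are distinct variables |
| **Eliminate** | $P\cup\{x\doteq s\}\vdash P\{x\mapsto s\}$ | $s$ is not a variable and does not contain $x$ |
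| **Merge** | $P\cup\{x\doteq s,\ x\doteq t\}\vdash P\cup\{x\doteq s,\ s\doteq t\}$ | $s$ is not a variable |
| **Mutate** | $P\vdash P'$ | $P'$ is a mutation of $P$ |

**Eliminate** is the variable replacement of Problem 40. The bindings applied by **Coalesce**, **Eliminate** and $\rho$ are recorded in a separate list $S$, which no rule reads. The solutions of a state are the $E$-unifiers of $P\cup S$.

### 3.3 How the rules are combined

A *control* selects one rule application at each state, and stops only at $\bot$ or at a dag-solved form. For **Mutate**, it selects $Q$, an opening $Q'$ and a finite complete set of unifiers of $Q'$. The state then has one successor for each admissible member of this set, and the branch fails if there is none. A control thus builds a finitely branching tree.

**Lemma 3.3 (Preservation lemma).** *The solutions of a state are the restrictions to its variables of the solutions of its successors. If a problem is not in dag-solved form, a rule other than* **Eliminate** *can be selected.*

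## 4. Labels, recurrence and anchors

In this section we fix an infinite derivation $P_0\vdash P_1\vdash\cdots$. Step $k$ transforms $P_k$ into $P_{k+1}$. The substitutions used by **Mutate** only need to be admissible.

### 4.1 Labels

Give distinct labels to the non-variable positions of $P_0$. When **Mutate** creates $x\doteq x\theta$, give fresh distinct labels to the non-variable positions of $x\theta$. All other terms are obtained by copying, taking subterms and substituting, and they keep their labels.

Every substitution is applied to the whole problem. Therefore *all occurrences of a label in $P_k$ carry the same labelled term*. Moreover, a label or variable that has disappeared never returns.

A label is *major* if it occurs in $P_0$, or if it was created at the top of $x\theta$ for an input variable $x$. The other labels are *minor*. A non-variable term, or a definition by that term, is major or minor according to its top label. A minor label or non-input variable has *index $i$* if it was created by a mutation for $\mathcal F_i$.

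**Lemma 4.1 (Locality lemma).** *There are finitely many major labels. Moreover, in every $P_k$:*

*(a) each occurrence of a minor label or non-input variable of index $i$ is immediately below a symbol of $\mathcal F_i$, or at the top of a side of a definition;*

*(b) if $x\doteq s$ is a minor definition, then $x$ is a non-input variable with the same index as the top label of $s$, and $x$ is a side of no other equation.*

The fact that new variables stay confined to one theory is also behind the measures of Fages and of Boudet, Contejean and Devie.

### 4.2 Recurrent labels

A **Decompose** step *visits* the top labels of the two sides it decomposes. A **Mutate** step *visits* the labels of the symbols kept in case 1 of Definition 3.1. A label is *recurrent* if it is major and is visited infinitely often.

Along the derivation, every step other than **Decompose** and **Mutate** lexicographically decreases the pair

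$$(\text{number of equations},\ \text{number of sides that are variables}).$$

These two rules are therefore applied infinitely often. Each application visits the top label of a side of a proper equation, which is major by Lemma 4.1(a). Hence *the set $R$ of recurrent labels is finite and nonempty*.

Fix $k_0$ such that all recurrent labels occur in $P_{k_0}$ and no other major label is visited at a step $k\ge k_0$. Recurrent labels occur in all later problems, since they are still to be visited.

### 4.3 Anchors

The *occurrence graph* $G_k$ has as vertices the labels and variables of $P_k$. The *root* of a term is its top label, or the term itself if it is a variable. The graph has two kinds of edges:

- a *subterm edge* goes from a label to the root of each of its immediate subterms, and these roots are its *children*;
- a *definition edge* goes from $x$ to the root of $s$, for each definition $x\doteq s$.

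Subterm edges lead to strictly smaller terms. A cycle of $G_k$ therefore contains definition edges, and the corresponding definitions form a cycle of $P_k$.

Edges of major definitions can be destroyed by **Merge**. We single out the other edges.

**Definition 4.2 (anchored vertex).** Subterm edges and edges of minor definitions are *firm*. A vertex is *anchored* at time $k\ge k_0$ if $G_k$ contains a nonempty path of firm edges from a recurrent label to it.

**Lemma 4.3 (Anchoring lemma).** *Let $k\ge k_0$.*

*(a) Every child of a label visited at step $k$ is anchored at time $k$.*

*(b) A vertex anchored at time $k$ is anchored at time $k+1$, unless it is a variable replaced at step $k$.*

## 5. The termination theorem

**Theorem 5.1.** *In every infinite derivation $P_0\vdash P_1\vdash\cdots$ with the rules of Table I, all problems $P_k$ but finitely many have a cycle.*

Call a control *vigilant* if it has no infinite branch on which **Check\*** is applicable at every state from some point on. A control that tests for cycles at arbitrary finite intervals, and fails when it finds one, is vigilant. No priority or fairness is required for the other rules.

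**Corollary 5.2.** *Every vigilant control builds a finite tree. The dag-solved states at which it stops yield a finite complete set of $E$-unifiers of the initial problem.*

*Proof.* By Theorem 5.1 there is no infinite branch, so the tree is finite by König's lemma. Consider a dag-solved state. A variable bound in $S$ occurs neither in $P$ nor in a later binding. Hence $P\cup S$ is triangular, and successive replacement gives its most general unifier. Lemma 3.3 then gives soundness and completeness. ∎

## 6. The syntactic case

### 6.1 Merging without comparing sizes

Let $m=0$. The rules of Jouannaud and Kirchner for dag-solved forms are **Delete**, **Decompose**, **Conflict**, **Coalesce**, **Check\*** and **Merge**.

**Theorem 6.1.** *These rules terminate under every control when the size condition of* **Merge** *is replaced by the condition that* **Check\*** *does not apply.*

*Proof.* Without **Merge**, each step that does not fail decreases the total size of the problem. An infinite derivation would thus apply **Merge** infinitely often, each time to a problem without a cycle. This contradicts Theorem 5.1.

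In the original presentation, **Coalesce** keeps $x\doteq y$ in the problem, and applies only if both variables occur elsewhere. This makes no difference. The variable $x$ then occurs only in that equation, which can take part in at most one further step, namely a **Merge** turning it into a definition of $x$. There are finitely many such equations, so removing them from an infinite derivation leaves an infinite derivation of Table I. ∎

This answers Problem 39. The term $t$ in **Merge** may even be a variable. The condition that $s$ is not a variable must stay, since otherwise $\{x\doteq y,\ x\doteq a\}$ and $\{x\doteq y,\ y\doteq a\}$ would be transformed into each other.

By Corollary 5.2, the size condition can also be dropped in the presence of **Eliminate** and of the theories of Section 2. We make no claim about the axiom-based mutation rules for syntactic theories, which can diverge even with the size condition.

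### 6.2 Example

**Example 6.2.** It is essential that **Eliminate** replace all occurrences of a variable. Suppose that a single occurrence could be replaced, the definition being kept. Write $T(w)=g(h(w),h(w))$, and let

$$B=\{x\doteq g(u,u),\ y\doteq g(u,u)\},$$
$$P(x,y)=\{x\doteq T(y),\ \ h(y)\doteq h(T(x)),\ \ h(x)\doteq h(x),\ \ h(x)\doteq h(x)\}.$$

Starting from $B\cup P(x,y)$, proceed as follows.

1. Replace three occurrences of $x$ by $T(y)$, so that the last two equations become $h(x)\doteq h(T(y))$ and $h(T(y))\doteq h(T(y))$.
2. Decompose the latter twice, obtaining two copies of $h(y)\doteq h(y)$.
3. Merge at $x$, keeping $x\doteq g(u,u)$.
4. Decompose $h(y)\doteq h(T(x))$.

The result contains $B\cup P(y,x)$, so the process can be repeated forever. No cycle ever appears, because $x\doteq T(y)$ and $y\doteq T(x)$ are never present together.

## 7. The associative-commutative case

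### 7.1 Replacing variables at any time

Let each $\mathcal F_i$ with $i\ge1$ consist of one AC symbol. Corollary 5.2 becomes the following answer to Problem 40.

**Theorem 7.1.** *With any number of AC and free symbols, the rules of Table I compute a finite complete set of AC-unifiers under every vigilant control. In particular, equations may be solved in any order, singly or in groups with the same AC symbol, and each variable replacement may be performed at any time or omitted.*

The two known algorithms correspond to the extreme controls, up to the way solved equations are stored.

- For Stickel and Fages, one equation is mutated at a time and **Eliminate** is applied eagerly. No definition is then left to unfold.
- For Boudet, Contejean and Devie, alien subterms are first named by variables. All equations for one symbol are then solved together, and **Eliminate** is postponed. Definitions by sums belong to the subsystem being solved, which has the effect of unfolding them.

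### 7.2 Examples

**Example 7.2.** Let $+$ be AC, and let $f,a,b$ be free. Consider

$$x+y\doteq f(u)+w,\qquad x+a\doteq f(b)+w'.$$

One mutation of the first equation replaces it by

$$x\doteq z_1+z_2,\qquad w\doteq z_2+y,\qquad z_1\doteq f(u).$$

The control may now eliminate any of $x,w,z_1$. If it eliminates none, the second equation opens into $(z_1+z_2)+v_a\doteq v_{f(b)}+w'$. The leaf $z_1$ is defined, so it must be mapped to a variable. One admissible unifier gives

$$z_1\doteq f(b),\qquad z_3\doteq a,\qquad w'\doteq z_2+z_3 .$$

Merging at $z_1$ and decomposing yields $u\doteq b$, and the problem is in dag-solved form.

**Example 7.3.** Unfolding cannot be omitted. Suppose that an equation between sums is solved without regard to existing definitions, as in Stickel's step. Consider the solvable problem

$$u_1+x\doteq u_2+y,\qquad u_3+x\doteq u_4+y .$$

Each equation has seven most general unifiers. Solving the two equations in succession gives, on one branch,

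$$x\doteq u_2+z,\quad y\doteq u_1+z,\quad x\doteq u_4+z',\quad y\doteq u_3+z'.$$

Eliminating $x$ and $y$ then gives

$$u_2+z\doteq u_4+z',\qquad u_1+z\doteq u_3+z',$$

which is a renaming of the initial problem. This loop meets neither a cycle nor a conflict, and replacement was delayed by only one solving step.

## 8. Conclusion

Termination of unification depends neither on the time at which variables are replaced nor on the choice of the term kept by **Merge**. The proof follows the finitely many terms that an infinite derivation keeps decomposing, and shows that they eventually form a cycle in every state. Examples 6.2 and 7.3 show that two features of the rules cannot be dropped: replacement is global, and a solving step takes the definitions of its own theory into account.

The argument uses no property of the elementary unifiers beyond admissibility, so it covers all the theories of Section 2. It gives no explicit bound on the length of derivations. Comparing the costs of the different controls remains to be done.

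## APPENDIX

## A. The preservation lemma

*Proof of Lemma 3.3.* No axiom has a variable as a side. So if $s=_Et$ and $s$ is not a variable, neither is $t$. Moreover, either both are $i$-terms for the same $i$, or they have the same free top symbol and $E$-equal arguments. This justifies **Conflict** and **Decompose**.

A solution of a cycle would make a term $E$-equal to a term properly containing it. Simplicity thus justifies **Check\***. The rules **Delete**, **Coalesce**, **Eliminate** and **Merge** clearly preserve solutions.

For **Mutate**, take first a solution $\sigma$ of a successor. It satisfies the recorded bindings $\rho$, and hence $P\setminus Q$, which includes all unfolded definitions. Extend it by $v_t\sigma=t\sigma$. Then $v\sigma=_Ev\theta\sigma$ for every variable $v$ of $Q'$. So $\sigma$ solves $Q'$, and hence $Q$.

For the converse, we use the classical abstraction argument (see [Yelick 1987]). Let $\pi(t)$ be obtained from $t$ by replacing each maximal subterm that is not an $i$-term by a variable naming its $E$-class.

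Consider one application of an axiom to $t$. If it takes place in the top $\mathcal F_i$-part of $t$, then $\pi$ maps it to an application of an axiom of $E_i$. Otherwise it takes place inside one of the replaced subterms, and leaves $\pi(t)$ unchanged. Hence $s=_Et$ implies $\pi(s)=_{E_i}\pi(t)$.

Let $\sigma$ solve the current state, and extend it by $v_t\sigma=t\sigma$. It solves $Q'$, so $v\mapsto\pi(v\sigma)$ is an $E_i$-unifier of $Q'$. By completeness, there are $\theta$ in the selected set and $\delta$ such that $\pi(v\sigma)=_{E_i}v\theta\delta$ for all variables $v$ of $Q'$.

If $v$ stands for an alien or is a defined leaf, then $v\sigma$ is not an $i$-term. So $\pi(v\sigma)$ is a variable, and $v\theta$ must be one too. Thus $\theta$ is admissible.

Extend $\sigma$ to the fresh variables of $\theta$ by $\delta$, replacing each class name by a representative of its class. Then $v\sigma=_Ev\theta\sigma$ for all $v$ in $Q'$. This remains true under the naming convention, since a fresh variable has the same value modulo $E$ as the leaves mapped to it. Hence $\sigma$ solves the successor given by $\theta$.

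Finally, let $P$ be a problem that is not dag-solved. If it has a cycle, **Check\*** applies. Otherwise openings terminate, and any proper equation can be handled by **Decompose**, **Conflict** or **Mutate**. An equation between variables is handled by **Delete** or **Coalesce**. In the remaining case, some variable has two definitions and **Merge** applies. ∎

## B. Proof of the termination theorem

*Proof of Theorem 5.1.* The proof relies on the locality and anchoring lemmas, which are proved afterwards. Let $R$ and $k_0$ be as in Section 4.2, and let $V$ be the finite set of variables of $P_{k_0}$.

Each variable is replaced at most once. So from some time on, no variable of $V$ is replaced, and by Lemma 4.3(b) the set of anchored elements of $R\cup V$ can only grow. Choose $k_1\ge k_0$ such that, from time $k_1$ on, no variable of $V$ is replaced and this set is constant. Call the other elements of $R\cup V$ *loose*. Since labels never lose their anchoring, a loose label is not anchored at any time $k\ge k_0$.

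Say that a step *uses* a definition $x\doteq s$ if it is a **Merge** at $x$ that keeps this definition, an **Eliminate** that applies it, or a **Mutate** that unfolds it.

**Claim 1.** *Definitions of a loose variable $x\in V$ are used only finitely often.*

From time $k_1$ on, $x$ is not eliminated. By Lemma 4.3(a), it is not a child of a visited label. So its definitions are not unfolded, it is not a leaf, and **Decompose** does not make it a side of an equation.

Nor is another variable replaced by $x$. The images of $\rho$ are leaves. By Lemma 4.1(a), **Coalesce** would replace an input variable, which belongs to $V$, and this no longer happens.

Hence the number of sides equal to $x$ never increases. Each **Merge** at $x$ decreases it, which proves the claim.

Choose $k_2\ge k_1$ such that no definition of a loose variable is used from time $k_2$ on. For a label $b$, call a side with top label $b$ a *$b$-side*, and a definition with such a side a *$b$-definition*.

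**Claim 2.** *Let $b\in R$ be loose. From time $k_0$ on, a new $b$-side is created only by a step that uses a $b$-definition. Moreover, every $b$-definition defines a variable of $V$.*

By Lemma 4.3(a), $b$ is never a child of a visited label. The non-variable sides created by **Decompose** and **Mutate** have as roots such children or fresh labels, so they are not $b$-sides. The only other non-variable sides ever created are the copies of $s$ made when **Merge** or **Eliminate** uses $x\doteq s$. This proves the first assertion.

The second assertion holds at time $k_0$. A new $b$-definition arises only when **Merge** or **Eliminate** turns an equation between variables into $s\doteq y$. By Lemma 4.1(a), $y$ is then an input variable, so $y\in V$.

It remains to consider the replacement of a variable of $V$ by a variable $y$. For **Coalesce**, $y$ is an input variable. For **Mutate**, $y$ is older than the replaced variable. In both cases $y$ was created by time $k_0$ and is still present, so $y\in V$. This proves the claim.

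**The cycle.** Fix $k\ge k_2$. We show that every $b\in R$ is the end of a nonempty path of $G_k$ starting in $R$. If $b$ is not loose, this holds by the definition of anchoring. So let $b$ be loose.

The label $b$ is visited infinitely often after time $k$, and never as a child of a visited label. Each visit therefore either unfolds a $b$-definition or consumes a $b$-side of a proper equation. Since $P_k$ has finitely many sides, Claim 2 shows that some step $j\ge k$ uses a $b$-definition. Take the least such $j$, and let $x$ be the variable defined.

No $b$-side is created between times $k$ and $j$, and a side of a proper equation never becomes a side of a definition. So the definition used at step $j$ descends from a $b$-definition of $P_k$. By Claim 2, the variable of the latter is in $V$, so it has not been replaced since. It is therefore $x$, and $G_k$ has an edge from $x$ to $b$.

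A definition of $x\in V$ is used at step $j\ge k_2$, so $x$ is not loose. Hence $x$ is anchored at time $k$, which gives a path of $G_k$ from $R$ through $x$ to $b$.

Every element of the finite nonempty set $R$ is thus reached by a nonempty path from an element of $R$. Hence $G_k$ has a cycle, and so has $P_k$. ∎

*Proof of Lemma 4.1 (Locality lemma).* A definition is never an $E$-valid equation. So **Delete** removes one only if a duplicate remains, and **Merge** always keeps one. A defined variable therefore stays defined as long as it occurs in the problem. By admissibility, $x\doteq x\theta$ is created only for an undefined $x$. Each input variable thus gives rise to at most one new major label.

We prove (a) and (b) together by induction on $k$. They are vacuous for $P_0$, and are preserved by **Delete**.

- **Decompose.** The new sides were immediately below a free symbol. By (a), they are input variables or major terms.

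- **Coalesce.** By (a), both variables are input variables.

- **Merge.** The variable $x$ is a side of two equations. By (b), $s$ is major, and so is $t$ unless it is a variable. In that case, $t$ is an input variable by (a). The new equation $s\doteq t$ thus respects both properties.

- **Eliminate** with $x\doteq s$. Suppose that $s$ is major. Any other definition of $x$ is major by (b), so it may become a proper equation. An equation $x\doteq y$ between distinct variables becomes a major definition of an input variable. Suppose now that $s$ is minor, of index $i$. By (a) and (b), all other occurrences of $x$ are immediately below symbols of $\mathcal F_i$, and so are the inserted copies of $s$. In both cases, occurrences strictly inside $s$ keep their parent symbols.

- **Mutate** for $\mathcal F_i$. Leaves and aliens occur immediately below symbols of $\mathcal F_i$. By (a), aliens are major and non-input leaves have index $i$. No leaf has a minor definition, since by (b) this would be a definition by an $i$-term, which would have been unfolded.

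  The substitution $\rho$ sends an input variable to an input variable, and a non-input leaf to an input variable or a variable of index $i$. It therefore preserves (a). Since only leaves are identified, it preserves (b).

  The new definitions satisfy (a), and their variable sides are leaves or fresh variables. So they do not affect (b) for the existing minor definitions. Finally, let $x\doteq x\theta$ be a new minor definition. Then $x$ is an undefined non-input leaf of index $i$, and by (a) it was a side of no equation. It does not occur in the range of $\theta$, so it becomes a side of this definition only. ∎

*Proof of Lemma 4.3 (Anchoring lemma).*

(a) It suffices to show that every visited label is recurrent or anchored. A visited major label is recurrent, by the choice of $k_0$. This covers the roots of the sides of proper equations, and hence **Decompose**.

For **Mutate**, we proceed by induction along the opening. A visited minor label is either a child of a previously visited label, or the root of a minor definition of such a child. In both cases, it is reached from that label by firm edges.

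(b) For a vertex $u$ of $G_k$, let $u'$ be the root of the term replacing $u$ if $u$ is a variable replaced at step $k$, and let $u'=u$ otherwise. Take a firm path starting at a recurrent label. This label occurs in $P_{k+1}$. We show by induction along the path that $u'$ is anchored at time $k+1$ for each later vertex $u$.

Consider a subterm edge from $a$ to $u$. At time $k+1$, the label $a$ is recurrent or anchored, so it is present. It carries its former term, instantiated by the substitution of step $k$ if there is one. Hence $G_{k+1}$ has a subterm edge from $a$ to $u'$.

Consider the edge from $x$ to $c$ given by a minor definition. By induction, $x'$ is anchored at time $k+1$. By Lemma 4.1(b), this definition can be neither merged nor deleted. The variable $x$ is neither an input variable nor a leaf, so it is not replaced by a variable. Either the definition remains and the firm edge persists, or it is eliminated and $x'=c$. In both cases, $c$ is anchored at time $k+1$. ∎
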